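\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Representation varieties of random groups without GRH]
{Dimensions of representation varieties of random groups without the Riemann hypothesis}
\author{Claude}
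\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a group with $k\ge2$ generators and $r$ independent random relators of length $\ell$, and let $G$ be a semisimple algebraic group. We prove that, outside an event of probability exponentially small in $\ell$, each component of $\Hom(\Gamma,G)$ containing a representation with Zariski dense image has dimension $(k-r)\dim G$. In particular, if $r\ge k$, then all linear representations of $\Gamma$ of a given degree have virtually solvable image. Over $\CC$, the dimension formula was obtained by Becker, Breuillard and Varj\'u under the generalized Riemann hypothesis.

Our proof of the formula is unconditional and does \emph{not} count points over finite fields. It combines polynomial interpolation, applied to independent pieces of the relators, with the uniform Tits alternative. It works in every characteristic and for all groups $G$ with a perfect identity component. From the latter extension we deduce that the complex representation variety is smooth at \emph{every} Zariski dense representation.
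\end{abstract}

\maketitle

\section{Introduction and main results}

A presentation with $k$ generators and $r$ relators describes the homomorphisms from a group $\Gamma$ to an algebraic group $G$ by $r\dim G$ equations in $k\dim G$ unknowns. For a particular group these equations may be far from independent. For a presentation chosen at random one expects the naive count of parameters to be correct, at least away from the representations that take values in proper subgroups of $G$.

This expectation is supported by a theorem of Kozma and Lubotzky~\cite{KL}: if the number of relators grows sufficiently fast with their length, then a random group has essentially no representations of a given degree. For a fixed number of relators the question was studied by Becker, Breuillard and Varj\'u, whose results are presented in the notes of Breuillard and Glazer~\cite{BG}. They confirm the naive count assuming the generalized Riemann hypothesis (GRH) for Dedekind zeta functions. To the best of our knowledge, no unconditional proof has been available. The goal of this paper is to give one, for all values of $k$ and $r$.

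We fix integers $k\ge2$ and $r\ge1$ and denote by $F$ the free group on $k$ generators. A \emph{random word of length $\ell$} is a product of $\ell$ independent letters, each uniformly distributed on the generators and their inverses. Let $w_1,\dots,w_r$ be independent random words of length $\ell$ and let
\[
\Gamma\ :=\ F/\langle\!\langle w_1,\dots,w_r\rangle\!\rangle .
\]
Let $G$ be a linear algebraic group over an algebraically closed field $K$; varieties are identified with their sets of $K$-points. A tuple $x\in G^k$ defines a homomorphism $\gamma\mapsto\gamma(x)$ from $F$ to $G$, and
\[
\Hom(\Gamma,G)\ =\ \{x\in G^k:\ w_1(x)=\dots=w_r(x)=1\}.
\]

\begin{defin}
A tuple $x\in G^k$, or the corresponding representation, is called \emph{dense} if $x_1,\dots,x_k$ generate a Zariski dense subgroup of $G$.
\end{defin}

In these terms, the result of Becker, Breuillard and Varj\'u can be summarized as follows. Let $G$ be a simply connected simple complex group and assume GRH. Then, with exponentially high probability, there are no dense representations if $r\ge k$; their conjugacy classes form a single finite Galois orbit if $r=k-1$; and they form an irreducible variety of dimension $(k-r)\dim G$ if $r\le k-2$.

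Our main result is the following theorem; see also Theorem~\ref{thm:fixedY} for a stronger statement. By $G^\circ$ we denote the identity component of $G$.

\begin{theorem}\label{thm:main}
Let $G$ be a linear algebraic group of positive dimension over an algebraically closed field of arbitrary characteristic, and assume that $G^\circ=[G^\circ,G^\circ]$. There exist constants $C,c>0$, depending only on $G$, $k$ and $r$, such that the following holds with probability at least $1-Ce^{-c\ell}$.

\noindent (i) If $r<k$, then each irreducible component of $\Hom(\Gamma,G)$ that contains a dense representation has dimension $(k-r)\dim G$.

\noindent (ii) If $r\ge k$, then $\Gamma$ has no dense representations in $G$.
\end{theorem}

\begin{rem}\label{rem:models}
(i) The exponential bound is optimal up to the value of $c$: for even $\ell$, all the relators are trivial in $F$ with probability at least $(2k)^{-r\ell}$.

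\smallskip
\noindent (ii) The same bounds hold for uniformly chosen reduced or cyclically reduced relators. Indeed, the random walk on $F$ has positive speed and cannot jump over a sphere. Hence, for some $\ell'$ between $\ell$ and $O(\ell)$, a random word of length $\ell'$ has reduced length $\ell$ with probability at least $\mathrm{const}/\ell$. Conditionally on this event it is uniformly distributed on the sphere, and at least half of the sphere is cyclically reduced. Thus, changing the model costs a factor $O(\ell^r)$.
\end{rem}

Since $G$ may be disconnected, Theorem~\ref{thm:main} gives information on all linear representations of a given degree.

\begin{cor}\label{cor:solvable}
Fix an integer $d\ge1$ and an algebraically closed field $K$. Assume that $r\ge k$, or that $r=k-1$ and $K$ has positive characteristic. Then, with probability at least $1-Ce^{-c\ell}$, each homomorphism $\Gamma\to\GL_d(K)$ has virtually solvable image.
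\end{cor}

\begin{proof}
Suppose that some image is not virtually solvable, and let $L$ be its Zariski closure. Let $S\ne1$ be the adjoint group of the quotient of $L^\circ$ by its radical. The action of $L$ on $S$ gives a dense representation $x$ of $\Gamma$ in a group $G$ such that $S\subset G\subset\Aut(S)$. As $\dim S\le d^2$, there are only finitely many possibilities for $G$, and we can assume that the conclusion of Theorem~\ref{thm:main} holds for all of them. This settles the case $r\ge k$.

Now let $r=k-1$ and $\operatorname{char}K=p>0$. The orbit of $x$ under conjugation by $S$ has dimension $\dim G$, so it is open in an irreducible component of $\Hom(\Gamma,G)$. The group $G$, and hence this component, is defined over $\overline{\FF}_p$. Therefore the orbit contains an $\overline{\FF}_p$-point. Such a representation has finite image, which is a contradiction.
\end{proof}

The reason to allow a unipotent radical in Theorem~\ref{thm:main} is that cocycles of $\Gamma$ can be viewed as representations in groups of affine transformations. This leads to the next result.

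\begin{theorem}\label{thm:smooth}
Let $G$ be a connected semisimple complex group with Lie algebra $\fg$, and let $r<k$. With probability at least $1-Ce^{-c\ell}$, the map $(w_1,\dots,w_r):G^k\to G^r$ is a submersion at every dense point $x\in\Hom(\Gamma,G)$. In particular, $\Hom(\Gamma,G)$ is smooth at all such points, and
\[
\dim H^1(\Gamma,\fg_x)\ =\ (k-r-1)\dim G,
\]
where $\fg_x$ denotes $\fg$ with the adjoint action of $\Gamma$ through $x$.
\end{theorem}

For $r=k-1$ this says that there are finitely many conjugacy classes of dense representations and that each of them is infinitesimally rigid. For completeness, we also check that the threshold $r=k$ is sharp over $\CC$. This is a second moment computation in the manner of Dunfield and Thurston~\cite{DT}.

\begin{prop}\label{prop:exist}
Let $G$ be a connected simple complex group and let $r<k$. The probability that $\Gamma$ has a dense representation in $G$ tends to $1$ as $\ell\to\infty$.
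\end{prop}

The only deep input in the proofs of Theorems~\ref{thm:main} and~\ref{thm:smooth} is Breuillard's uniform Tits alternative, stated below as Theorem~\ref{thm:tits}. Let us also say what is \emph{not} done here. We remove GRH from the assertions on emptiness, finiteness and dimension. We do not prove irreducibility for $r\le k-2$ or transitivity of the Galois action for $r=k-1$. Our method detects a defect of a variety through a single point of it, and the presence of two disjoint smooth components does not seem to have such a witness.

\section{Toy example of a curve and the strategy of the proof}\label{sec:strategy}

This section is informal. Let $G=\SL_2$ and let there be a single relator $w$. We want to show that the equation $w(x)=1$ has codimension three near dense tuples. After taking a general linear section, this becomes the following claim: a \emph{fixed} variety $Y\subset G^k$ of dimension at most two is unlikely to contain a dense solution.

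If $Y$ is a point, this is a bound on the return probability of a random walk. More generally, the value of a random word at a fixed dense tuple avoids a fixed proper subvariety of $G$ with exponentially high probability. Applying this bound at one point of each component, one sees that a new relator lowers the dimension by at least \emph{one}; cf.~\cite{KL}. The difficulty is to gain $\dim G$ dimensions from a single relator. Already when $Y$ is a curve, a solution $x\in Y$ depends on all the letters of $w$, and no randomness is left to be used at $x$.

The approach described in~\cite{BG} is to count solutions modulo primes $p\le e^{c\ell}$, for which the random walk has time to equidistribute. However, a component of excessive dimension could be defined over a number field of large degree and be invisible modulo all these primes. It is GRH that excludes this scenario.

Instead, let $Y$ be a curve and write $w=uv^{-1}$, where $u$ and $v$ are independent. A solution is a common point of the graphs of $u$ and $v$, which are two independent random curves of degree $O(\ell)$ in the fourfold $Y\times G$. Suppose that they meet with probability $\varepsilon$.

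-- Take $t$ independent copies of $u$. By counting parameters, there is a hypersurface of degree $O((t\ell)^{1/3})$ in $Y\times G$ that contains all their graphs.

-- With probability of order $\varepsilon$, the graph of $v$ meets about $\varepsilon t$ or more of these graphs. If $t$ is a large power of $\ell/\varepsilon$ and the intersection points are distinct, this is more than B\'ezout's theorem allows. So the graph of $v$ lies in the hypersurface.

-- Now evaluate $v$ at one fixed dense point of $Y$. Its value belongs to a subvariety of $G$ that does not depend on $v$ and has degree polynomial in $\ell/\varepsilon$. This forces $\varepsilon$ to be exponentially small.

The first two steps are the degree reduction argument of Guth and Katz~\cite{GK}. When $a=\dim Y>1$, many intersection points no longer force a graph to lie in the hypersurface, and we make two changes. First, we replace B\'ezout's theorem by a statement of linear algebra, Lemma~\ref{lem:subspaces}. As long as $a<\dim G$, it gives a \emph{deterministic} hypersurface that contains the point $(x,u(x))$ with high probability. Hence $x$ satisfies a nontrivial equation on $Y$ which depends on the piece $u$ \emph{only}. Second, we cut $w$ into $a+1$ pieces and do this for each of them. The point $x$ then satisfies $a+1$ independent random equations on a variety of dimension $a$. By Lemma~\ref{lem:zeros} this confines $x$ to a deterministic hypersurface in $Y$, and we can argue by induction on $a$. All degrees grow polynomially along the way, so the exponential bound survives.

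The two lemmas are proved in Section~\ref{sec:prelim}. Section~\ref{sec:walk} contains the required estimate for random walks, and Section~\ref{sec:proof} puts these ingredients together.

\section{Preliminaries and two interpolation lemmas}\label{sec:prelim}

Neither density nor dimension changes when $K$ is replaced by a larger algebraically closed field, so we assume that $K$ is uncountable. Until Section~\ref{sub:smooth}, the group $G$ is as in Theorem~\ref{thm:main} and $n:=\dim G$. The letters $C,c$ denote positive constants that depend only on $G$, $k$ and $r$ and may change from line to line. All random variables take finitely many values.

\subsection{Degrees}
We fix an embedding $G\subset\GL_d$ and regard $G$ as a closed subset of an affine space via $g\mapsto(g,g^{-1})$. Translations of $G$ are then restrictions of linear automorphisms, and a word of length at most $\ell$ defines a polynomial map of degree at most $\ell$.

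The degree of a closed subset of an affine space is the sum of the degrees of its irreducible components. We use B\'ezout's inequality $\deg(X\cap Y)\le\deg X\cdot\deg Y$; see~\cite{He}. Let $K[Y]_{\le t}$ be the space of functions on $Y$ given by polynomials of degree at most $t$. If $Y$ is irreducible of dimension $a$ and $t\ge1$, then
\begin{equation}\label{eq:hilbert}
\dim K[Y]_{\le t}\ \le\ t^a\deg Y+a\ \le\ (a+1)\,t^a\deg Y .
\end{equation}
Indeed, the image of the projective closure of $Y$ under the $t$-th Veronese embedding has degree $t^a\deg Y$, and the degree of an irreducible projective variety is greater than its codimension in its linear span~\cite{EH}.

Finally, we fix a linear map $\zeta:G\to K^n$ whose restriction to each component of $G$ is dominant. A general linear map has this property.

\subsection{Dense tuples}\label{sub:dense}
Let $N_t$ be the set of $x\in G^k$ such that some nonzero function from $K[G]_{\le t}$ vanishes at all the points $\gamma(x)$, $\gamma\in F$. Equivalently, the evaluations at these points do not span the dual of $K[G]_{\le t}$. This is expressed by the vanishing of minors, so $N_t$ is closed. A tuple is dense if and only if it belongs to none of the sets $N_t$.

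Since $K$ is uncountable, an irreducible variety is not a countable union of proper closed subsets. Therefore, \emph{if an irreducible closed set $Y\subset G^k$ contains a dense tuple, then so does each nonempty open subset of $Y$.}

\subsection{Common vectors of independent random subspaces}
The next lemma is our substitute for degree reduction. Its proof uses the leave-one-out trick from statistical learning theory.

\begin{lemma}\label{lem:subspaces}
Let $\cP\ne0$ be a finite-dimensional vector space, let $m\ge1$, and let $U,V$ be independent random variables. Suppose that $A(U)$ and $B(V)$ are subspaces of the dual space $\cP^*$, both of dimension at most $m$, and that $\lambda(U,V)\in A(U)\cap B(V)$. Then there exists a deterministic nonzero vector $P\in\cP$ such that
\[
\PP\bigl[\,\langle\lambda(U,V),P\rangle\ne0\,\bigr]\ \le\ \frac{m^2}{\dim\cP}.
\]
\end{lemma}

\begin{proof}
Put $t:=\lceil m^{-1}\dim\cP\rceil-1$. Let $U_1,\dots,U_t$ be copies of $U$, independent of each other and of $(U,V)$, and let $W:=A(U_1)+\dots+A(U_t)$. Note that $\dim W\le tm<\dim\cP$.

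Conditionally on $V$, the $t+1$ vectors
\[
\lambda(U,V),\ \lambda(U_1,V),\ \dots,\ \lambda(U_t,V)
\]
are independent, identically distributed and belong to $B(V)$. Those of them that lie outside the span of the remaining ones are linearly independent, so there are at most $m$ such vectors. By symmetry, $\lambda(U,V)$ is one of them with probability at most $m/(t+1)$. Since $\lambda(U_i,V)\in W$ for all $i$, we get
\[
\PP[\,\lambda(U,V)\notin W\,]\ \le\ \frac{m}{t+1}\ \le\ \frac{m^2}{\dim\cP}.
\]
Fix values of $U_1,\dots,U_t$ for which the conditional probability satisfies the same bound, and take any $P\ne0$ annihilated by $W$.
\end{proof}

\subsection{Common zeros of independent random polynomials}

\begin{lemma}\label{lem:zeros}
For each $a\ge1$ there exists a constant $B_a$ with the following property. Let $Y$ be an irreducible closed subset of an affine space, of dimension $a$ and degree $\Delta$. Let $t\ge1$, let $h_1,\dots,h_{a+1}$ be independent random nonzero elements of $K[Y]_{\le t}$, and let $0<\eta\le\frac12$. Then there exists a deterministic nonzero $h\in K[Y]$ of degree at most $(\Delta t/\eta)^{B_a}$ such that
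\[
\PP\bigl[\,\exists\,y\in Y:\ h_1(y)=\dots=h_{a+1}(y)=0,\ h(y)\ne0\,\bigr]\ \le\ \eta .
\]
\end{lemma}

\begin{proof}
Put $\kappa:=\eta/((a+1)\Delta t^a)$ and consider the deterministic sets
\[
\Pi_i:=\{y\in Y:\ \PP[h_i(y)=0]>\kappa\},\qquad \Pi:=\Pi_1\cup\dots\cup\Pi_{a+1}.
\]

We first show that a common zero outside $\Pi$ exists with probability at most $\eta$. Let $\cZ_0:=\{Y\}$. Let $\cZ_i$ consist of the irreducible components of the sets $Z\cap\{h_i=0\}$, where $Z$ runs over the members of $\cZ_{i-1}$ on which $h_i$ does not vanish identically. The members of $\cZ_i$ have dimension $a-i$ and total degree at most $\Delta t^i$, and $\cZ_{a+1}=\varnothing$. Hence, for each common zero $y$, there exist $i\le a+1$ and $Z\in\cZ_{i-1}$ such that $y\in Z$ and $h_i|_Z=0$. The family $\cZ_{i-1}$ is independent of $h_i$ and has at most $\Delta t^a$ members. If $Z\not\subset\Pi$, then $h_i$ vanishes on $Z$ with probability at most $\kappa$. The union bound gives $(a+1)\Delta t^a\kappa=\eta$.

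It remains to find a polynomial that vanishes on $\Pi$. Fix $i$ and let $q$ be the least integer greater than $(a+1)(a+1)!\,\Delta t^a\kappa^{-a-1}$. Choose points $y_1,\dots,y_M\in\Pi_i$ whose evaluation functionals on $K[Y]_{\le qt}$ form a basis of the span of the evaluations at all points of $\Pi_i$. By~\eqref{eq:hilbert} we have $M\le(a+1)\Delta(qt)^a$. A product of $q$ independent copies of $h_i$ is nonzero at one of the points $y_j$ with probability at most
\[
Me^{-\kappa q}\ \le\ (a+1)\Delta(qt)^a\cdot\frac{(a+1)!}{(\kappa q)^{a+1}}\ <\ 1 .
\]
So some realization of this product vanishes at all the $y_j$, and hence on $\Pi_i$. It is a nonzero function because $Y$ is irreducible. The product of these functions over $i=1,\dots,a+1$ is the required $h$; its degree is at most $(a+1)qt$.
\end{proof}

\section{Estimate of the probability to hit a subvariety}\label{sec:walk}

In this section we show that a random walk on a dense subgroup of $G$ avoids subvarieties of smaller dimension, uniformly over dense tuples. For semisimple groups, uniform estimates of this kind are due to Becker and Breuillard~\cite{BB}; see also~\cite{BB2}. We need to allow unipotent radicals and disconnected groups, and to keep track of the degree. So we derive the estimate directly from the following theorem, which rests on the height gap theorem of~\cite{Br2}.

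\begin{theorem}[Breuillard~\cite{Br}]\label{thm:tits}
For each $n$ there exists $N=N(n)$ with the following property. Let $K$ be any field and let $S\subset\GL_n(K)$ be a finite set generating a group that is not virtually solvable. Then there are two words of length at most $N$ in $S\cup S^{-1}$ that freely generate a free group of rank two.
\end{theorem}

\subsection{Uniform spectral gap on homogeneous spaces}
Let $G$ act on a set $\Omega$, which we treat as a discrete set. For a finite list $S$ of elements of $G$ and a nonnegative function $\nu\in\ell^1(\Omega)$, put
\[
D_S(\nu):=\sum\nolimits_{s\in S}\|s\nu-\nu\|_1 .
\]

\begin{lemma}\label{lem:isoper}
Assume that $G$ is connected and that $S$ generates a Zariski dense subgroup. Let $j<n$, and assume that the stabilizers of all points of $\Omega$ are closed subgroups of dimension at most $j$. Then $D_S(\nu)\ge3^{-j}N^{-1}\|\nu\|_1$.
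\end{lemma}

\begin{proof}
We use induction on $j$. Both sides are additive over orbits, so we can assume that $\Omega=G/H$ and $\|\nu\|_1=1$. Put $\varepsilon:=D_S(\nu)$.

Suppose first that $H^\circ$ is normal in $G$, which is always the case if $j=0$. The group $G/H^\circ$ is nontrivial, connected and perfect, so it has a simple adjoint quotient $\overline G$. The adjoint representation embeds $\overline G$ in $\GL_n(K)$, and a Zariski dense subgroup of $\overline G$ is not virtually solvable. By Theorem~\ref{thm:tits} there are words $\alpha,\beta$ of length at most $N$ in $S\cup S^{-1}$ whose images in $\overline G$ freely generate a free group. All point stabilizers have finite images in $\overline G$. Therefore $\langle\alpha,\beta\rangle$ is a free group acting freely on $\Omega$.

A finite subset $A$ of the $4$-regular tree has at least $2|A|$ boundary edges. Applying this to the superlevel sets of $\nu$ and integrating, we get
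\[
2\ \le\ \|\alpha\nu-\nu\|_1+\|\beta\nu-\nu\|_1\ \le\ 2N\varepsilon .
\]

Suppose now that $H^\circ$ is not normal. Let $\Omega'$ be the set of conjugates of $H^\circ$, let $\pi:\Omega\to\Omega'$ send a point to the identity component of its stabilizer, and let $\mu:=\pi_*\nu$. All orbits of $\langle S\rangle$ on $\Omega'$ are infinite, because subgroups of finite index in $\langle S\rangle$ are still Zariski dense. Hence each point $\omega\in\Omega'$ is the origin of an infinite simple path in the Schreier graph. Since $\mu$ tends to zero along this path, we have $\mu(\omega)\le D_S(\mu)\le\varepsilon$.

Let $\nu'$ be the restriction of $\nu\otimes\nu$ to the $G$-invariant set
\[
\{(\omega_1,\omega_2)\in\Omega\times\Omega:\ \pi(\omega_1)\ne\pi(\omega_2)\}.
\]
Then $\|\nu'\|_1=1-\sum_\omega\mu(\omega)^2\ge1-\varepsilon$ and $D_S(\nu')\le2\varepsilon$. Two distinct connected subgroups of the same dimension intersect in a subgroup of smaller dimension, so the stabilizers on this set have dimension at most $j-1$. The induction hypothesis gives $2\varepsilon\ge\kappa(1-\varepsilon)$ with $\kappa:=3^{1-j}N^{-1}\le1$. Thus $\varepsilon\ge\kappa/3$.
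\end{proof}

From now on $G$ may again be disconnected, and $u_t$ denotes a random word of length $t$.

\begin{prop}\label{prop:gap}
There exists $\theta\in(0,1)$, depending only on $G$ and $k$, such that
\[
\PP[\,u_t(x)\in gH\,]\ \le\ \theta^t
\]
for all dense $x\in G^k$, all $g\in G$ and all closed subgroups $H$ of dimension less than $n$.
\end{prop}

\begin{proof}
The subgroup $\{\gamma\in F:\gamma(x)\in G^\circ\}$ has index $[G:G^\circ]$, so it is generated by its elements of length at most $2[G:G^\circ]$. Their values at $x$ form a list $S$ of bounded size that generates a Zariski dense subgroup of $G^\circ$, and $D_S(\nu)\le CD_x(\nu)$. Applying Lemma~\ref{lem:isoper} to the action of $G^\circ$ on $\Omega:=G/H$, we find $\varepsilon=\varepsilon(G,k)\in(0,1)$ such that $D_x(\nu)\ge\varepsilon\|\nu\|_1$ for all nonnegative $\nu\in\ell^1(\Omega)$.

The rest is Cheeger's inequality. Consider the operator $M:=\frac1{2k}\sum_i(x_i+x_i^{-1})$ on $\ell^2(\Omega)$, and let $\varphi\ge0$ be a unit vector. By the Cauchy--Schwarz inequality, $\varepsilon\le D_x(\varphi^2)\le2\sum_i\|x_i\varphi-\varphi\|_2$. Hence
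\[
1-\langle M\varphi,\varphi\rangle\ =\ \frac1{2k}\sum_{i=1}^k\|x_i\varphi-\varphi\|_2^2\ \ge\ \frac{\varepsilon^2}{8k^2}.
\]
As $M$ is self-adjoint and preserves positivity, $\|M\|\le\theta:=1-\varepsilon^2/(8k^2)$. The probability in question equals $\langle M^t\delta_H,\delta_{gH}\rangle$.
\end{proof}

\subsection{From subgroups to subvarieties}
We now intersect a variety with its translates, as in the escape lemma of Eskin, Mozes and Oh~\cite{EMO}.

\begin{prop}\label{prop:hit}
For all dense $x\in G^k$ and all closed sets $V\subset G$ of dimension less than $n$,
\[
\PP[\,u_t(x)\in V\,]\ \le\ C\deg V\cdot e^{-ct}.
\]
\end{prop}

\begin{proof}
Fix an integer $s\ge0$. We prove by induction on $j<n$ that
\begin{equation}\label{eq:hit}
\PP[\,u_t(x)\in V\,]\ \le\ (j+1)\deg V\cdot\theta^{s/2^j}\quad\text{if}\ \ \dim V\le j\ \ \text{and}\ \ t\ge(j+1)s .
\end{equation}
The proposition follows by taking $j=n-1$ and $s=\lfloor t/n\rfloor$.

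It is enough to treat irreducible $V$. For $j=0$, apply Proposition~\ref{prop:gap} with $H=\{1\}$. For $j\ge1$, write $u_t(x)=\alpha\beta$, where $\alpha$ is the product of the first $s$ letters, and let $\alpha'$ be an independent copy of $\alpha$. Conditioning on $\beta$ and using the Cauchy--Schwarz inequality, we get
\[
\PP[\,\alpha\beta\in V\,]^2\ \le\ \PP\bigl[\,\beta\in\alpha^{-1}V\cap(\alpha')^{-1}V\,\bigr].
\]
The closed subgroup $H:=\{g\in G:gV=V\}$ has dimension at most $\dim V<n$. The two translates coincide only if $\alpha'\alpha^{-1}\in H$, and this has probability at most $\theta^{2s}$. Otherwise their intersection has dimension at most $j-1$ and degree at most $(\deg V)^2$. Applying the induction hypothesis to $\beta$, we obtain
\[
\PP[\,\alpha\beta\in V\,]^2\ \le\ \theta^{2s}+j(\deg V)^2\theta^{s/2^{j-1}}\ \le\ (j+1)(\deg V)^2\theta^{s/2^{j-1}},
\]
which implies~\eqref{eq:hit}.
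\end{proof}

\begin{cor}\label{cor:hit}
Let $x\in G^k$ be dense, let $f$ be a nonzero polynomial of degree at most $\delta$ on $(K^n)^r$, and let $v_1,\dots,v_r$ be independent random words of length $t$. Then
\[
\PP\bigl[\,f(\zeta(v_1(x)),\dots,\zeta(v_r(x)))=0\,\bigr]\ \le\ C\delta e^{-ct}.
\]
\end{cor}

\begin{proof}
Substitute the $r$ groups of variables one at a time. Suppose that the polynomial is still nonzero before the $j$-th substitution. View it as a polynomial in the later groups of variables and choose a nonzero coefficient $f_j$, which is a polynomial in the $j$-th group. If the $j$-th substitution kills the polynomial, then $f_j(\zeta(v_j(x)))=0$. By the choice of $\zeta$, the zero set of $f_j\circ\zeta$ in $G$ has dimension less than $n$. Its degree is at most $\delta\deg G$ and it is independent of $v_j$, so Proposition~\ref{prop:hit} applies.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

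In Section~\ref{sub:fixedY} we carry out the induction outlined in Section~\ref{sec:strategy}. Theorem~\ref{thm:main}, Theorem~\ref{thm:smooth} and Proposition~\ref{prop:exist} are then proved in Sections~\ref{sub:dim}, \ref{sub:smooth} and~\ref{sub:exist}, respectively.

\subsection{Dense solutions on a fixed subvariety}\label{sub:fixedY}
For a closed set $Y\subset G^k$, let $E(Y)$ be the event that $Y\cap\Hom(\Gamma,G)$ contains a dense tuple.

\begin{theorem}\label{thm:fixedY}
There exist $C\ge1$ and $c>0$, depending only on $G$, $k$ and $r$, such that
\[
\PP[E(Y)]\ \le\ C(\deg Y)^Ce^{-c\ell}
\]
for all $\ell\ge1$ and all closed sets $Y\subset G^k$ of dimension less than $rn$.
\end{theorem}

\begin{proof}
We use induction on $a:=\dim Y$. There are at most $rn$ steps, so the constants may change at each of them. Since $C\ge1$, it is enough to consider irreducible $Y$. We can also assume that $Y$ contains a dense tuple and that $\ell\ge a+1$. If $a=0$, the claim follows from Proposition~\ref{prop:hit} with $V=\{1\}$.

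Let $a\ge1$ and $\Delta:=\deg Y$. Let $\eta\in(0,\frac12]$ be a parameter to be chosen later, and put $T:=\Delta\ell/\eta\ge2$. On the event $E:=E(Y)$, choose a dense solution $x\in Y$ as a function of the letters of $w_1,\dots,w_r$.

Fix a linear map $\xi:Y\to K^a$ that is dominant. For an $r$-tuple of words $u=(u_1,\dots,u_r)$ of length at most $\ell$, define
\[
\Phi_u:Y\to K^{a+rn},\qquad \Phi_u(y):=\bigl(\xi(y),\,\zeta(u_1(y)),\dots,\zeta(u_r(y))\bigr).
\]
This map has degree at most $\ell$. Let $\cP$ be the space of polynomials on $K^{a+rn}$ of degree at most
\[
\delta:=\bigl\lceil(2a+1)!\,(a+1)^2\Delta^2\ell^{2a}\eta^{-1}\bigr\rceil .
\]
By~\eqref{eq:hilbert}, the linear map $P\mapsto P\circ\Phi_u$ on $\cP$ has rank at most $m:=(a+1)\Delta(\delta\ell)^a$. Equivalently, the evaluations at the points of $\Phi_u(Y)$ span a subspace $A_u\subset\cP^*$ of dimension at most $m$. The assumption $a<rn$ means that there are at least $2a+1$ variables. Therefore $\dim\cP\ge\delta^{2a+1}/(2a+1)!$, and
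\begin{equation}\label{eq:ratio}
m^2/\dim\cP\ \le\ \eta .
\end{equation}

\smallskip
\emph{Step 1: each block of letters gives an equation for $x$.}
Split $\{1,\dots,\ell\}$ into $a+1$ intervals $I_1,\dots,I_{a+1}$, each of length at least $\lfloor\ell/(a+1)\rfloor$. Fix $i$. Let $U$ be the collection of letters of $w_1,\dots,w_r$ at the positions from $I_i$, and let $V$ be the collection of all the other letters. Write
\[
w_j=\alpha_ju_j\beta_j,\qquad v_j:=\alpha_j^{-1}\beta_j^{-1},
\]
where $u_j$ is the subword occupying $I_i$. The tuple $u=(u_j)$ is a function of $U$, and the tuple $v=(v_j)$ is a function of $V$. On the event $E$ we have $u_j(x)=v_j(x)$ for all $j$, so $\Phi_u(x)=\Phi_v(x)$.

Let $\lambda(U,V)\in\cP^*$ be the evaluation at this point if $E$ occurs, and zero otherwise. Then $\lambda(U,V)\in A_u\cap A_v$. By Lemma~\ref{lem:subspaces} and~\eqref{eq:ratio}, there exists a deterministic nonzero polynomial $P_i\in\cP$ such that the function $h_i:=P_i\circ\Phi_u\in K[Y]_{\le\delta\ell}$ satisfies
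\begin{equation}\label{eq:step1}
\PP[\,E\ \text{occurs and}\ h_i(x)\ne0\,]\ \le\ \eta .
\end{equation}
The function $h_i$ depends only on the letters at the positions from $I_i$. Hence $h_1,\dots,h_{a+1}$ are \emph{independent}.

\smallskip
\emph{Step 2: these equations are nontrivial.}
The set of $y\in Y$ for which $P_i(\xi(y),\,\cdot\,)$ is a nonzero polynomial is open and nonempty. By Section~\ref{sub:dense} it contains a dense tuple $y_i$, which is deterministic. Applying Corollary~\ref{cor:hit} at $y_i$, we get
\begin{equation}\label{eq:step2}
\PP[\,h_i=0\ \text{in}\ K[Y]\,]\ \le\ \PP[\,h_i(y_i)=0\,]\ \le\ C\delta e^{-c\ell}.
\end{equation}

\smallskip
\emph{Step 3: descent to a hypersurface.}
Put $\tilde h_i:=h_i$ if $h_i\ne0$ in $K[Y]$, and $\tilde h_i:=1$ otherwise. These functions are still independent. Lemma~\ref{lem:zeros} provides a deterministic nonzero $h\in K[Y]$ of degree at most $T^C$ such that, with probability at least $1-\eta$, all common zeros of $\tilde h_1,\dots,\tilde h_{a+1}$ lie in $Y':=Y\cap\{h=0\}$. Together with~\eqref{eq:step1} and~\eqref{eq:step2} this gives
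\[
\PP[E]\ \le\ (a+2)\eta+C\delta e^{-c\ell}+\PP[E(Y')].
\]
We have $\dim Y'\le a-1$, $\deg Y'\le T^C$ and $\delta\le T^C$. By the induction hypothesis, there exist constants $B,b>0$, independent of $Y$, $\ell$ and $\eta$, such that
\[
\PP[E]\ \le\ (a+2)\eta+(\Delta\ell/\eta)^Be^{-b\ell}.
\]
For $\eta:=\frac12e^{-b\ell/(2B)}$ the second term equals $(2\Delta\ell)^Be^{-b\ell/2}$, and the required estimate follows.
\end{proof}

\subsection{Dimension of the representation variety}\label{sub:dim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r>k$, then $\Gamma$ is a quotient of the group defined by the first $k$ relators. So we can assume that $r\le k$. The set $\Hom(\Gamma,G)$ is a fiber of a morphism $G^k\to G^r$, hence all its components have dimension at least $(k-r)n$.

Put $m:=(k-r)n+1$ and fix $\ell$. Let $\cZ$ be the family of all irreducible components of $\Hom(\Gamma,G)$ that have dimension at least $m$ and contain a dense tuple, taken over all possible values of $w_1,\dots,w_r$. This family is finite and deterministic.

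A general affine subspace of codimension $m$ meets a given irreducible closed set $X$ in a nonempty set of dimension $\dim X-m$ if $\dim X\ge m$, and misses $X$ otherwise. Since $K$ is uncountable, there exists a subspace $L$ that has this property simultaneously for all components of $G^k$, all $Z\in\cZ$, and all components of the sets $Z\cap N_t$ with $Z\in\cZ$ and $t\ge0$.

Let $Z\in\cZ$. Each $Z\cap N_t$ is a proper closed subset of $Z$, so the sets $Z\cap N_t\cap L$ have smaller dimension than $Z\cap L$ and cannot cover it. In other words, $Z\cap L$ contains a dense tuple.

Therefore, whenever $\Hom(\Gamma,G)$ has a component from $\cZ$, the event $E(Y)$ occurs for $Y:=G^k\cap L$. Since $\dim Y=rn-1$ and $\deg Y\le(\deg G)^k$, Theorem~\ref{thm:fixedY} bounds the probability of this event by $Ce^{-c\ell}$. This proves (i).

If $r=k$, we have shown that outside the same event all dense representations are isolated points of $\Hom(\Gamma,G)$. But a dense tuple is not centralized by the nonabelian group $G^\circ$, so its orbit under conjugation by $G^\circ$ has positive dimension. This proves (ii).
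\end{proof}

\subsection{Cocycles and smoothness}\label{sub:smooth}
The following standard lemma is used both for complex and for finite groups. In the second case, ``dense'' means surjective.

\begin{lemma}\label{lem:cocycles}
Let $Q$ be a connected semisimple complex group and $V$ an irreducible $Q$-module, or let $Q$ be a finite group and $V$ an absolutely irreducible $\FF_pQ$-module with $H^1(Q,V)=0$. Let $\rho:\Lambda\to Q$ be a dense representation of a group $\Lambda$, and let $c_1,\dots,c_h\in Z^1(\Lambda,V)$ have linearly independent classes in $H^1(\Lambda,V)$. Then the representation $(c_1,\dots,c_h,\rho):\Lambda\to V^h\rtimes Q$ is dense.
\end{lemma}

\begin{proof}
The closure $L$ of the image maps onto $Q$, so $L\cap V^h$ is a submodule of $V^h$. Suppose that it is proper. By Schur's lemma it is killed by a nonzero map $V^h\to V$ of the form $(v_i)\mapsto\sum_i\alpha_iv_i$. The image of $L$ under the induced homomorphism to $V\rtimes Q$ then projects isomorphically onto $Q$, so it is the graph of a cocycle of $Q$. This cocycle is a coboundary; in the complex case this follows from complete reducibility. Hence $\sum_i\alpha_ic_i$ is a coboundary, which is a contradiction.
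\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $x\in\Hom(\Gamma,G)$. The tangent space to $G^k$ at $x$ is identified with $Z^1(F,\fg_x)\simeq\fg^k$, and the differential of the word map is
\begin{equation}\label{eq:differential}
Z^1(F,\fg_x)\to\fg^r,\qquad c\mapsto(c(w_1),\dots,c(w_r)).
\end{equation}
Its kernel is $Z^1(\Gamma,\fg_x)$. The map~\eqref{eq:differential} splits as a direct sum over the simple ideals of $\fg$, and a dense representation stays dense in each simple adjoint quotient of $G$. So we can assume that $G$ is simple. Let $n:=\dim G$.

The groups $G_h:=\fg^h\rtimes G$ with $0\le h\le kn$ are connected and perfect. With probability at least $1-Ce^{-c\ell}$, the conclusion of Theorem~\ref{thm:main} holds for all of them. Assume that this is the case, let $x$ be dense, and let $e$ be the dimension of the cokernel of~\eqref{eq:differential}. Since $\fg_x$ has no invariant vectors,
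\[
z:=\dim Z^1(\Gamma,\fg_x)=(k-r)n+e,\qquad h:=\dim H^1(\Gamma,\fg_x)=(k-r-1)n+e .
\]

By Lemma~\ref{lem:cocycles}, a basis of $H^1(\Gamma,\fg_x)$ gives a dense representation $\hat x:\Gamma\to G_h$. Let the $h$ cocycles vary freely in $Z^1(\Gamma,\fg_x)$, and conjugate the resulting representations by elements of $G$. As the centralizer of $x$ is finite, we get an irreducible subset of $\Hom(\Gamma,G_h)$ of dimension $n+hz$ that contains $\hat x$. Theorem~\ref{thm:main} now gives $n+hz\le(k-r)(n+hn)$, that is,
\[
\bigl((k-r-1)n+e\bigr)\,e\ =\ he\ \le\ (k-r-1)n .
\]
This is impossible for $e\ge1$. Hence~\eqref{eq:differential} is surjective and $h=(k-r-1)n$.
\end{proof}

\subsection{Existence of dense representations}\label{sub:exist}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We can assume that $G$ is a simply connected Chevalley group over $\mathbb Z$. Put $n:=\dim G$, let $Q_p:=G(\FF_p)$, and let $\fg_p$ be the Lie algebra of $G$ over $\FF_p$. We use the following known facts, valid for all large primes $p$.

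-- The group $Q_p$ is perfect, its center has bounded order, and its central quotient $\overline Q_p$ is simple with $|\Aut(\overline Q_p)|\le C|Q_p|$.

-- The module $\fg_p$ is absolutely irreducible, and $H^1(Q_p,\fg_p)=0$ by~\cite[Theorem~E]{No}.

-- At least half of all $k$-tuples generate $Q_p$; see~\cite{KaL,LS}.

-- A subgroup of $G(\mathbb Z_p)$ that maps onto $Q_p$ is topologically dense, and hence Zariski dense; see~\cite{We}.

Let $\Sigma_p$ be a maximal set of surjections $F\to Q_p$ such that the induced maps $F\to\overline Q_p$ have distinct kernels. By the facts above, $|\Sigma_p|\ge c|Q_p|^{k-1}$. For $\phi\in\Sigma_p$, choose cocycles $c_1,\dots,c_h$ representing a basis of $H^1(F,\fg_p)$, where $h=(k-1)n\ge rn$. By Lemma~\ref{lem:cocycles} they define a surjection $\hat\phi:F\to\fg_p^h\rtimes Q_p$. Let $E_\phi$ be the event that $\phi(w_j)=1$ for all $j$ and that the vectors $(c_i(w_1),\dots,c_i(w_r))$, $i=1,\dots,h$, span $\fg_p^r$.

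On $E_\phi$, the differential~\eqref{eq:differential} at $\phi$ is surjective. By Hensel's lemma $\phi$ lifts to a homomorphism $\Gamma\to G(\mathbb Z_p)$. Embedding $\mathbb Q_p$ in $\CC$, we get a dense complex representation. So it is enough to show that one of the events $E_\phi$ is likely to occur.

Choose $J$ large primes for which the groups $\overline Q_p$ have distinct orders, and let $\Sigma$ be the union of the corresponding sets $\Sigma_p$. The group $\fg_p^h\rtimes Q_p$ is perfect, and its only maximal normal subgroup is the kernel of the map to $\overline Q_p$. By Goursat's lemma, for distinct $\phi,\phi'\in\Sigma$, the pair $(\hat\phi,\hat\phi')$ maps $F$ onto the product of the two target groups. This product is a finite perfect group, so the images of random words equidistribute in it as $\ell\to\infty$.

Thus the events $E_\phi$, $\phi\in\Sigma$, are asymptotically pairwise independent. A uniform $rn\times h$ matrix over $\FF_p$ has rank $rn$ with probability at least $\frac14$, so $\lim_\ell\PP[E_\phi]\ge\frac14|Q_p|^{-r}$. As $r\le k-1$, the sum of these limits over $\Sigma$ is at least $cJ$. By Chebyshev's inequality, the probability that none of the events occurs is at most $(cJ)^{-1}+o(1)$ as $\ell\to\infty$. Since $J$ is arbitrary, the proof is complete.
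\end{proof}

\end{document}
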